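\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\td}{\,\mathrm{d}}

\title{Well-posedness and attractors for the sub-quintic weakly damped wave
equation with $H^{-1}$ forcing:\\ a short proof by spherical means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the weakly damped wave equation on $\R^3$ with a nonlinearity of
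order $3<p<5$ and a force $g\in H^{-1}(\R^3)$. Liu, Meng and Sun recently proved
that every weak solution differs from a stationary one by a function with finite
Strichartz norm, that weak solutions are unconditionally unique, and that a
compact global attractor exists. We give a short proof of these results under the
same hypotheses. The trace inequality on spheres turns Kirchhoff's formula for
the difference of two solutions into a Volterra inequality with the integrable
kernel $t^{-(p-3)/2}$. A geometric series then reduces the space-time bound to
one Strichartz estimate for the free wave equation, and the attractor is obtained
by Ball's energy method. The proof needs no Besov spaces, no dispersive theory
for Schr\"odinger operators and no tail estimates.
\end{abstract}

\section{Introduction}

The weakly damped wave equation is a basic example of a dissipative system that
does not smooth its data. We study it in the form
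\begin{equation}\label{eq:problem}
\begin{cases}
u_{tt}+\gamma u_t-\Delta u+mu+f(u)=g, & (t,x)\in\R_+\times\R^3,\\
u(0)=u_0,\quad u_t(0)=u_1,
\end{cases}
\end{equation}
where $\gamma,m>0$, the force $g\in H^{-1}(\R^3)$ does not depend on time, and
the data lie in $\cH=H^1(\R^3)\times L^2(\R^3)$. Let $f\in C^3(\R)$ with
$f(0)=f'(0)=0$, and put $F(s)=\int_0^sf$. The hypotheses on $f$ are those of
\cite{LMS}: for some $3<p<5$ and $0<\beta\le1$,
\begin{align}
|f'''(s)|&\le C|s|^{p-3} && (|s|\ge1),\tag{F1}\label{F1}\\
f(s)s&\ge0 && (s\in\R),\tag{F2}\label{F2}\\
f(s)s-\beta F(s)&\ge0 && (s\in\R).\tag{F3}\label{F3}
\end{align}

We write $\|\cdot\|_k$ for the norm of $L^k(\R^3)$ and $\|\cdot\|=\|\cdot\|_2$.
The bracket $\la\cdot,\cdot\ra$ stands for the $L^2$ product and for its
extension to $H^{-1}\times H^1$. We set $\xi_u=(u,u_t)$,
$\|(u,v)\|_{\cH}^2=\|\nabla u\|^2+m\|u\|^2+\|v\|^2$, and
\begin{equation}\label{eq:X}
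q=\frac{8}{p-1},\qquad r=\frac{24}{5-p},\qquad X(I)=L^q(I;L^r(\R^3)).
\end{equation}

For $g\in L^2$, super-cubic nonlinearities are handled by applying Strichartz
estimates to $u$; see \cite{Feireisl,KSZ}. For $g\in H^{-1}$, even a stationary
solution $h$ may belong to no space $L^k$ with $k>6$, so extra integrability can
be expected only for differences such as $u-h$. H\"older's inequality allows
$f(u)-f(h)$ to be treated as an $L^2$ source only when $p<4$. The results in that
range are surveyed in \cite{LMS}, and time-dependent forces on bounded domains
are treated in \cite{LMZZ}, for $p\le25/7$ in dimension three.

The whole range $3<p<5$ was settled by Liu, Meng and Sun \cite{LMS}, and theirs
is the only proof we know of. They cut off $f$ to produce a time-independent
potential $V$ of small Kato norm, derive Strichartz estimates in the Besov spaces
of $-\Delta+V$, and identify these spaces with the classical ones. They then
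raise the regularity of $u-h$ step by step, using paraproduct and composition
estimates. The purpose of this paper is to replace that construction with an
elementary argument in physical space.

\subsection*{One argument for the whole range $3<p<5$}

The difference $w=u-v$ of two weak solutions satisfies
\begin{equation}\label{eq:diff}
w_{tt}-\Delta w+aw=-\gamma w_t-mw,\qquad a=\int_0^1f'(v+\tau w)\td\tau .
\end{equation}
Let $A_t$ denote the average over spheres of radius $t$. Kirchhoff's formula
gives
\[
|w|\le|y|+\cK|w|,\qquad
\cK\psi(t)=\int_{0}^t(t-s)A_{t-s}\bigl(|a(s)|\psi(s)\bigr)\td s,
\]
where $y$ solves the free wave equation with the data of $w$ and the source
$-\gamma w_t-mw$. We use this inequality in three steps.
\begin{enumerate}
\item \emph{The energy bound controls the potential on spheres.} Functions in
$H^1(\R^3)$ have $L^4$ traces, and $a$ has growth order $p-1<4$. This gives
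$tA_t|a|\le Ct^{-(p-3)/2}$, which is integrable at $t=0$ exactly when $p<5$.
\item \emph{On short intervals $\cK$ contracts two norms.} One is the norm of
$X(I)$, which is finite for $y$. The other is $\iint|a\psi|$, which is finite for
$w$ because $aw=f(u)-f(v)$.
\item \emph{A geometric series dominates $w$.} The second norm shows that
$|w|\le\sum_{j\ge0}\cK^j|y|$. The first then gives
$\|w\|_{X(I)}\le2\|y\|_{X(I)}$.
\end{enumerate}
The choice $v=h$ leads to \cite[Theorem 1.1]{LMS}, with an explicit bound.

\begin{thm}[A priori estimate and time continuity]\label{thm:regular}
Assume \eqref{F1}, \eqref{F2} and $g\in H^{-1}(\R^3)$. Every weak solution $u$ of
\eqref{eq:problem} satisfies $\xi_u\in C([0,T];\cH)$ for all $T>0$. For every
stationary solution $h\in H^1(\R^3)$ and every $t_0\ge0$,
\begin{equation}\label{eq:apriori}
\|u-h\|_{L^{\frac8{p-1}}(t_0,t_0+1;L^{\frac{24}{5-p}}(\R^3))}
\le C\Bigl(1+\sup_{t_0\le t\le t_0+1}\|\xi_u(t)\|_{\cH}
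+\|g\|_{H^{-1}}\Bigr)^{\sigma},
\end{equation}
where $\sigma=1+\frac{(p-1)^2}{4(5-p)}$ and $C$ depends only on $f,p,m,\gamma$.
\end{thm}

\subsection*{Unconditional uniqueness}

The same estimate for two arbitrary solutions yields uniqueness and locally
Lipschitz dependence in $\cH$ (Theorem~\ref{thm:uniq}). Without damping and
force, unconditional uniqueness was proved by Glassey and Tsutsumi \cite{GT} in
part of the subcritical range, by duality, and by Ginibre and Velo \cite{GV85} in
all of it, using Besov spaces.

The closest precedents for our argument are due to J\"orgens \cite{Jorgens} and
to Masmoudi and Planchon \cite{MP}. J\"orgens used Kirchhoff's formula to bound
smooth solutions in $L^\infty$ for $p<5$. Masmoudi and Planchon applied his idea
to the adjoint of the difference equation at $p=5$, and our weighted $L^1$
estimate is the dual form of such an $L^\infty$ bound. Both works control the
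potential by the energy flux through a light cone. A flux bound is not known in
advance for a weak solution, and in \cite{MP} it is a hypothesis. We slice the
cone into spheres instead, so that only the $H^1$ norm at each fixed time is
needed. The trace inequality is classical. For a time-independent potential,
$\int_0^\infty tA_t|a|\td t$ is a multiple of the Kato integral, whose role for
the wave equation is developed in \cite{BG}.

\subsection*{Long-time dynamics}

The second main result is \cite[Theorem 1.2]{LMS}.

\begin{thm}[Global attractor]\label{thm:attr}
Assume \eqref{F1}--\eqref{F3} and $g\in H^{-1}(\R^3)$. The weak solutions of
\eqref{eq:problem} define a semigroup $\{S(t)\}_{t\ge0}$ on $\cH$, and this
semigroup has a compact global attractor $\mathscr A\subset\cH$.
\end{thm}

In \cite{LMS}, compactness comes from a weighted energy identity, tail estimates
and a splitting of the solution with a smoother component. We use only the
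unweighted energy equality and the method of Ball \cite{Ball} and of Moise, Rosa
and Wang \cite{MRW}, which is also used on bounded domains in \cite{LMZZ}. We
keep one idea of \cite{LMS}: the remainder in the Taylor expansion of $f$ at $h$
is quadratic in $u-h$. Here it is needed only for energy estimates, after
\eqref{eq:apriori} has been proved.

Section~\ref{sec:means} contains the bounds on spherical means, and
Section~\ref{sec:linear} the linear estimates. Well-posedness is proved in
Section~\ref{sec:wp}, and the attractor is constructed in
Section~\ref{sec:attr}. Apart from textbook analysis, we quote two results: the
free Strichartz estimate \eqref{eq:free} and the abstract criterion for
attractors stated in Section~\ref{sec:attr}. Constants $C$ may depend on
$f,p,m,\gamma$. Any further dependence is shown by a subscript or stated.

\section{Spherical means of finite-energy functions}\label{sec:means}

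For $t>0$ define
\[
A_t\psi(x)=\frac1{4\pi}\int_{S^2}\psi(x+t\omega)\td\omega .
\]
This is convolution with an even probability measure. By Tonelli's theorem, for
measurable $b,\psi\ge0$,
\begin{equation}\label{eq:sym}
\int_{\R^3}A_t\psi\td x=\int_{\R^3}\psi\td x,\qquad
\int_{\R^3}b\,A_t\psi\td x=\int_{\R^3}\psi\,A_tb\td x .
\end{equation}
We recall the trace inequality on spheres, with its proof.

\begin{lemma}\label{lem:trace}
If $\varphi\in H^1(\R^3)$ and $t>0$, then
$A_t(\varphi^4)\le Ct^{-2}\|\nabla\varphi\|^4$ almost everywhere.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\R^3)$, integration along a ray gives
\[
\varphi^4(x+t\omega)\le\frac4{t^2}\int_t^\infty
\bigl(|\varphi|^3|\nabla\varphi|\bigr)(x+\rho\omega)\,\rho^2\td\rho .
\]
Averaging over $\omega$ and using Sobolev's inequality, we get
\[
A_t(\varphi^4)\le\frac{1}{\pi t^{2}}\|\varphi\|_6^3\|\nabla\varphi\|
\le Ct^{-2}\|\nabla\varphi\|^4 .
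\]
If $\varphi_n\to\varphi$ in $H^1\subset L^4$, then
$A_t(\varphi_n^4)\to A_t(\varphi^4)$ in $L^1$, so the general case follows by
density.
\end{proof}

\begin{lemma}\label{lem:means}
Let $0\le b\le C_0(1+|\varphi|^{p-1})$, where $\varphi\in H^1(\R^3)$,
$\|\nabla\varphi\|\le R$ and $R\ge1$. For $0<t\le1$ and measurable $\psi\ge0$,
\begin{equation}\label{eq:means}
t\,\|A_t(b\psi)\|_r\le\kappa(t)\|\psi\|_r,\qquad
t\,\|b\,A_t\psi\|_1\le\kappa(t)\|\psi\|_1 .
\end{equation}
Here $\kappa(t)=C_1R^{p-1}t^{-(p-3)/2}$, and $C_1$ depends only on $C_0$ and $p$.
\end{lemma}

\begin{proof}
Put $k=4/(p-1)$. Then $b^k\le C(1+\varphi^4)$, so Lemma~\ref{lem:trace} gives
$A_t(b^k)\le CR^4t^{-2}$. Since $p<5$, the exponent conjugate to $r$ satisfies
$1<r'=24/(19+p)<k$. By Jensen's inequality,
\[
A_tb\le\bigl(A_t(b^{r'})\bigr)^{1/r'}\le\bigl(A_t(b^{k})\bigr)^{1/k}
\le C_1R^{p-1}t^{-(p-1)/2}=\frac{\kappa(t)}{t}.
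\]
H\"older's inequality on the sphere now yields
$tA_t(b\psi)\le\kappa(t)\bigl(A_t(\psi^r)\bigr)^{1/r}$. The first estimate
follows from this and the first identity in \eqref{eq:sym}. The second follows
from $tA_tb\le\kappa(t)$ and the second identity.
\end{proof}

\section{Estimates for the wave equation with a potential}\label{sec:linear}

Let $I=[t_0,t_1]$. The functions $w$ in this section satisfy
$\xi_w\in L^\infty(I;\cH)$ and $w_{tt}\in L^1(I;H^{-2})$. Hence $\xi_w$ has a
representative that is weakly continuous in $\cH$, and we always use it.

The exponents \eqref{eq:X} satisfy $q>2$ and $1/q+3/r=1/2$. For such a pair, the
Strichartz estimate for the free equation \cite{GV95,KT} states that the
finite-energy solution of $y_{tt}-\Delta y=G$ obeys
\begin{equation}\label{eq:free}
\|y\|_{X(I)}\le C\bigl(\|\nabla y(t_0)\|+\|y_t(t_0)\|+\|G\|_{L^1(I;L^2)}\bigr),
\end{equation}
with $C$ independent of $I$. We extend this bound to time-dependent potentials.
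The solution is not assumed to lie in $X(I)$.

\begin{thm}\label{thm:strichartz}
Let $R\ge1$, and let $a$ be measurable on $I\times\R^3$ with
\[
|a(t)|\le C_0\bigl(1+|\varphi(t)|^{p-1}\bigr),\qquad
\varphi(t)\in H^1(\R^3),\qquad\|\nabla\varphi(t)\|\le R\qquad(t\in I).
\]
Suppose that $\xi_w\in L^\infty(I;\cH)$, $aw\in L^1(I\times\R^3)$ and
$w_{tt}-\Delta w+aw=G\in L^1(I;L^2)$. There is $c=c(C_0,p)\in(0,1]$ such that, if
\[
|I|\le\ell(R):=cR^{-2(p-1)/(5-p)},
\]
then
\begin{equation}\label{eq:strichartz}
\|w\|_{X(I)}\le C\bigl(\|\xi_w(t_0)\|_{\cH}+\|G\|_{L^1(I;L^2)}\bigr).
\end{equation}
\end{thm}

\begin{proof}
Let $y$ solve $y_{tt}-\Delta y=G$ with $\xi_y(t_0)=\xi_w(t_0)$. The operator
$tA_t$ has Fourier multiplier $\sin(t|\zeta|)/|\zeta|$, so Duhamel's formula
takes Kirchhoff's form
\[
w(t)=y(t)-\int_{t_0}^t(t-s)A_{t-s}\bigl(a(s)w(s)\bigr)\td s,
\]
where the integral converges in $L^1(\R^3)$. Therefore, almost everywhere,
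\begin{equation}\label{eq:volterra}
|w|\le|y|+\cK|w|,\qquad
\cK\psi(t):=\int_{t_0}^t(t-s)A_{t-s}\bigl(|a(s)|\psi(s)\bigr)\td s .
\end{equation}
The operator $\cK$ is defined on all measurable functions with values in
$[0,\infty]$. It is additive and preserves order.

Apply the first bound in \eqref{eq:means} with $b=|a(s)|$, and the second with
$b=|a(t)|$. With Minkowski's inequality, they give
\[
\|\cK\psi(t)\|_r\le\int_{t_0}^t\kappa(t-s)\|\psi(s)\|_r\td s,\qquad
\|a(t)\cK\psi(t)\|_1\le\int_{t_0}^t\kappa(t-s)\|a(s)\psi(s)\|_1\td s .
\]
Choose $c$ so that
$\int_0^{\ell(R)}\kappa=\frac{2C_1}{5-p}\,c^{(5-p)/2}\le\frac12$, and write
$Y=L^1(I\times\R^3)$. Then
\begin{equation}\label{eq:contract}
\|\cK\psi\|_{X(I)}\le\tfrac12\|\psi\|_{X(I)},\qquad
\|a\,\cK\psi\|_Y\le\tfrac12\|a\psi\|_Y,\qquad
\|\cK\psi\|_Y\le\|a\psi\|_Y .
\end{equation}
The first two bounds come from Young's inequality in time. The third comes from
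\eqref{eq:sym} and $|I|\le1$.

Iterating \eqref{eq:volterra}, we obtain
\[
|w|\le\sum_{j=0}^n\cK^j|y|+\cK^{n+1}|w| .
\]
The last two bounds in \eqref{eq:contract} show that
$\|\cK^{n+1}|w|\|_Y\le2^{-n}\|aw\|_Y$. These norms are summable, so
$\cK^{n+1}|w|\to0$ almost everywhere. Thus $|w|\le\sum_{j\ge0}\cK^j|y|$, and the
first bound in \eqref{eq:contract} gives $\|w\|_{X(I)}\le2\|y\|_{X(I)}$. Now
\eqref{eq:strichartz} follows from \eqref{eq:free}.
\end{proof}

We also need the standard energy theory for a time-independent potential (cf.\
\cite[Chapter II]{Temam}). No sign or smallness condition is involved.

\begin{lemma}\label{lem:linear}
Let $V=V(x)$ be real with $\|V\|_{6/(p-1)}\le M$. Suppose that
$\xi_w\in L^\infty(I;\cH)$ and $w_{tt}-\Delta w+mw+Vw=G\in L^1(I;L^2)$. Then
$\xi_w\in C(I;\cH)$, and for $t\in I$,
\begin{gather}
\frac12\Bigl[\|\xi_w\|_{\cH}^2+\int_{\R^3}Vw^2\td x\Bigr]_{t_0}^t
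=\int_{t_0}^t\la G,w_t\ra\td s,\label{eq:lin-id}\\
\|\xi_w(t)\|_{\cH}\le C_M\Bigl(\|\xi_w(t_0)\|_{\cH}
+\int_{t_0}^t\bigl(\|G\|+\|w\|\bigr)\td s\Bigr).\label{eq:lin-est}
\end{gather}
\end{lemma}

\begin{proof}
Since $2<12/(7-p)<6$, interpolation between $L^2$ and $L^6$ provides
$\lambda=\lambda(M)>0$ with
\[
\int_{\R^3}|V|\varphi^2\td x\le M\|\varphi\|_{12/(7-p)}^2
\le\tfrac12\|\nabla\varphi\|^2+\lambda\|\varphi\|^2,\qquad\varphi\in H^1 .
\]
The form sum $L=-\Delta+m+V+\lambda$ is therefore positive and self-adjoint, with
$D(\sqrt L)=H^1$ and $\|\sqrt L\varphi\|$ equivalent to $\|\varphi\|_{H^1}$. The
function $W=w_t+i\sqrt L\,w$ satisfies $W_t=i\sqrt L\,W+G+\lambda w$ in $H^{-1}$.
Hence $e^{-it\sqrt L}W$ is absolutely continuous in $L^2$, with derivative
$e^{-it\sqrt L}(G+\lambda w)$. This proves the continuity and \eqref{eq:lin-est}.
It also gives $\frac{\mathrm d}{\mathrm dt}\|W\|^2=2\la G+\lambda w,w_t\ra$,
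which is \eqref{eq:lin-id} because
$\|W\|^2=\|\xi_w\|_{\cH}^2+\int Vw^2+\lambda\|w\|^2$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

In this section we assume \eqref{F1} and \eqref{F2}. Since
$f(s)s=\frac12f''(0)s^3+o(|s|^3)$ near zero, \eqref{F2} forces $f''(0)=0$.
Integration of \eqref{F1} then gives
\begin{equation}\label{eq:growth}
|f^{(j)}(s)|\le C\bigl(|s|^{3-j}+|s|^{p-j}\bigr)\quad(j=0,1,2),\qquad
0\le F(s)\le C\bigl(s^4+|s|^{p+1}\bigr).
\end{equation}
As $H^1\subset L^2\cap L^6$, the following norms are bounded when $\varphi$
ranges over a bounded subset of $H^1$:
\begin{equation}\label{eq:sobolev}
\|F(\varphi)\|_1,\quad\|f(\varphi)\|_1,\quad\|f(\varphi)\|_{6/5},\quad
\|f'(\varphi)\|_{6/(p-1)},\quad
\bigl\||\varphi|+|\varphi|^{p-2}\bigr\|_{12/(p+1)} .
\end{equation}

\begin{Def}\label{def:weak}
A weak solution on an interval $J$ is a function $u$ that satisfies the equation
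in \eqref{eq:problem} in the sense of distributions and has
$\xi_u\in L^\infty(I;\cH)$ for every compact $I\subset J$. For the Cauchy problem
we take $J=[0,\infty)$ and require $\xi_u(t)\to(u_0,u_1)$ in $L^2\times H^{-1}$
as $t\to0^+$.
\end{Def}

\begin{remark}\label{rem:weak}
This is the class used in \cite{LMS}. By \eqref{eq:sobolev} and
$L^{6/5}\subset H^{-1}$, the equation bounds $u_{tt}$ in $L^\infty(I;H^{-1})$.
Thus $\xi_u$ is Lipschitz from $I$ to $L^2\times H^{-1}$, with a constant
controlled by $\|\xi_u\|_{L^\infty(I;\cH)}$ and $\|g\|_{H^{-1}}$. In particular
$\xi_u$ is weakly continuous in $\cH$, and its $L^\infty(I;\cH)$ bound holds at
every $t\in I$.
\end{remark}

The energy of $\xi=(u,v)\in\cH$ is
\[
E(\xi)=\tfrac12\|\xi\|_{\cH}^2+\int_{\R^3}F(u)\td x-\la g,u\ra .
\]
By Rellich's theorem, a weakly convergent sequence in $H^1$ has a subsequence
that converges almost everywhere. Fatou's lemma therefore gives, for every
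continuous $\Psi\ge0$,
\begin{equation}\label{eq:fatou}
\varphi_n\rightharpoonup\varphi\ \text{ in }H^1\quad\Longrightarrow\quad
\int_{\R^3}\Psi(\varphi)\td x
\le\liminf_{n\to\infty}\int_{\R^3}\Psi(\varphi_n)\td x .
\end{equation}

\begin{lemma}\label{lem:stationary}
The equation $-\Delta h+mh+f(h)=g$ has a solution $h\in H^1(\R^3)$, and every
such solution satisfies $\|h\|_{H^1}\le C\|g\|_{H^{-1}}$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth} and \eqref{eq:fatou}, the functional $h\mapsto E(h,0)$ is
differentiable, coercive and sequentially weakly lower semicontinuous on $H^1$.
It has a minimiser, which solves the equation. For the bound, test the equation
with $h$ and use \eqref{F2}.
\end{proof}

From now on $h$ is an arbitrary fixed stationary solution, and $V=f'(h)$.

\subsection{The a priori estimate}

Let $u,v$ be weak solutions on $I=[t_0,t_1]$, and put $w=u-v$. Let $R\ge1$ bound
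the $\cH$ norms of $(h,0)$, $\xi_u(t)$ and $\xi_v(t)$ for $t\in I$. Besides
\eqref{eq:diff}, the equation for $w$ can be written as
\begin{equation}\label{eq:frozen}
w_{tt}-\Delta w+mw+Vw=-\gamma w_t-\cN(u,v),\qquad
\cN(u,v):=f(u)-f(v)-Vw .
\end{equation}

\begin{prop}\label{prop:diff}
If $|I|\le\ell(R)$, then
\begin{gather}
\|w\|_{X(I)}\le C\Bigl(\|\xi_w(t_0)\|_{\cH}+\int_I\|\xi_w\|_{\cH}\td s\Bigr)
\le CR,\label{eq:wX}\\
\|\cN(u,v)\|_{L^1(I;L^2)}\le C_R\|w\|_{X(I)} .\label{eq:N}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{eq:growth}, the potential in \eqref{eq:diff} satisfies
$|a|\le C_0(1+\varphi^{p-1})$ with $\varphi=(|u|+|v|)/2$, where $C_0$ depends
only on $f$ and $p$. We have $\|\nabla\varphi(t)\|\le R$, and
$aw=f(u)-f(v)\in L^\infty(I;L^1)$ by \eqref{eq:sobolev}. So
Theorem~\ref{thm:strichartz} applies with $G=-\gamma w_t-mw$ and gives
\eqref{eq:wX}.

Next, $\cN(u,v)=w\int_0^1\bigl(f'(v+\tau w)-f'(h)\bigr)\td\tau$. With
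$U=|u|+|v|+|h|$, the bound on $f''$ yields
\[
|\cN(u,v)|\le C\bigl(U+U^{p-2}\bigr)\bigl(|u-h|+|v-h|\bigr)|w| .
\]
We have $\frac{p+1}{12}+\frac2r=\frac12$, $q>2$ and $|I|\le1$. H\"older's
inequality and \eqref{eq:sobolev} thus give
\[
\|\cN(u,v)\|_{L^1(I;L^2)}
\le C_R\bigl(\|u-h\|_{X(I)}+\|v-h\|_{X(I)}\bigr)\|w\|_{X(I)} .
\]
Since $h$ is itself a weak solution, \eqref{eq:wX} bounds the two norms in
parentheses by $CR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Take $v=h$ and $R=1+\|(h,0)\|_{\cH}+\sup_{[t_0,t_0+1]}\|\xi_u\|_{\cH}$. Divide
$[t_0,t_0+1]$ into $n\le2/\ell(R)$ closed intervals of length at most $\ell(R)$.
Summing the $q$th powers of \eqref{eq:wX}, we find
\[
\|u-h\|_{X([t_0,t_0+1])}\le CRn^{1/q}\le CR^{\sigma}.
\]
Together with Lemma~\ref{lem:stationary}, this is \eqref{eq:apriori}. On each of
the subintervals, the right-hand side of \eqref{eq:frozen} lies in $L^1_tL^2_x$
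by \eqref{eq:N}, and $V\in L^{6/(p-1)}$ by \eqref{eq:sobolev}.
Lemma~\ref{lem:linear} shows that $\xi_{u-h}$, and hence $\xi_u$, is continuous
in $\cH$.
\end{proof}

\begin{remark}
At $p=5$ the kernel $\kappa$ becomes a multiple of $1/t$ and is no longer
integrable. Like \cite{LMS}, the argument does not cover the quintic case.
\end{remark}

\subsection{Uniqueness}

\begin{thm}\label{thm:uniq}
Any two weak solutions $u,v$ on $[0,T]$ satisfy
\[
\|\xi_u(t)-\xi_v(t)\|_{\cH}\le C_T\|\xi_u(0)-\xi_v(0)\|_{\cH},\qquad0\le t\le T,
\]
where $C_T$ depends on $T$, on $\|g\|_{H^{-1}}$ and on the norms of $\xi_u,\xi_v$
in $L^\infty(0,T;\cH)$. In particular, a weak solution is determined by its data.
\end{thm}

\begin{proof}
Put $w=u-v$, and choose $R$ as above for the interval $[0,T]$. Let
$[t_0,t]\subset[0,T]$ have length at most $\ell(R)$. Apply \eqref{eq:lin-est} to
\eqref{eq:frozen}, and then use \eqref{eq:N} and \eqref{eq:wX} on $[t_0,t]$. The
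result is
\[
\|\xi_w(t)\|_{\cH}\le C_R\Bigl(\|\xi_w(t_0)\|_{\cH}
+\int_{t_0}^t\|\xi_w(s)\|_{\cH}\td s\Bigr).
\]
Gronwall's inequality gives $\|\xi_w(t)\|_{\cH}\le C_R\|\xi_w(t_0)\|_{\cH}$.
Repeating this step $\lceil T/\ell(R)\rceil$ times proves the theorem.
\end{proof}

\subsection{Existence of weak solutions}

We use the classical approximation by Lipschitz nonlinearities (cf.\
\cite{Strauss}). The passage to the limit is stated separately because it is
needed again in Section~\ref{sec:attr}.

\begin{lemma}\label{lem:limit}
Let $f_n\in C(\R)$ converge to $f$ locally uniformly, with
$|f_n(s)|\le C(|s|^3+|s|^p)$. Let $u_n$ be weak solutions on a compact interval
$I$ of the equation with $f_n$ in place of $f$, and suppose that $\xi_{u_n}$ is
bounded in $L^\infty(I;\cH)$. Then there is a weak solution $u$ of the original
equation such that, along a subsequence, $\xi_{u_n}(t)\rightharpoonup\xi_u(t)$ in
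$\cH$ for every $t\in I$.
\end{lemma}

\begin{proof}
As in Remark~\ref{rem:weak}, the maps $\xi_{u_n}$ are uniformly Lipschitz into
$L^2\times H^{-1}$. A subsequence that converges weakly in $\cH$ at rational
times therefore does so at all times. The limit has the form $\xi_u$, since time
derivatives converge as distributions. For each $t$, Rellich's theorem gives
$u_n(t)\to u(t)$ in $L^2_{\rm loc}$. Hence $f_n(u_n(t))\to f(u(t))$ locally in
measure. This sequence is bounded in $L^{6/5}$, uniformly in $t$, so it also
converges weakly in $L^{6/5}$. Dominated convergence in $t$ now lets us pass to
the limit in the equation.
\end{proof}

\begin{thm}[Existence]\label{thm:exist}
For every $(u_0,u_1)\in\cH$, problem \eqref{eq:problem} has a global weak
solution. There is a continuous increasing function $Q$ such that
\begin{equation}\label{eq:bound}
\|\xi_u(t)\|_{\cH}\le Q\bigl(\|(u_0,u_1)\|_{\cH}+\|g\|_{H^{-1}}\bigr),
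\qquad t\ge0 .
\end{equation}
\end{thm}

\begin{proof}
Let $f_n(s)=f(\max\{-n,\min\{s,n\}\})$ and $F_n(s)=\int_0^sf_n$. These functions
obey the bounds for $f$ and $F$ in \eqref{eq:growth}, uniformly in $n$. Put
$h_0=(m-\Delta)^{-1}g\in H^1$, and consider
\[
z_{tt}-\Delta z+mz=-\gamma z_t-f_n(h_0+z),\qquad\xi_z(0)=(u_0-h_0,u_1).
\]
The right-hand side is a globally Lipschitz map from $\cH$ to $L^2$, so Picard
iteration gives a solution with $\xi_z\in C([0,\infty);\cH)$. Then $u_n=h_0+z$
solves \eqref{eq:problem} with $f_n$ in place of $f$. The functional
$\int F_n(\cdot)\td x$ is $C^1$ on $L^2$, so \eqref{eq:lin-id} with zero
potential gives
\[
\frac{\mathrm d}{\mathrm dt}\Bigl(\tfrac12\|\xi_z\|_{\cH}^2
+\int_{\R^3}F_n(u_n)\td x\Bigr)=-\gamma\|z_t\|^2\le0 .
\]
Thus \eqref{eq:bound} holds for $u_n$, with $Q$ independent of $n$.
Lemma~\ref{lem:limit} and a diagonal argument produce a global weak solution with
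the same data and the same bound.
\end{proof}

By Theorems~\ref{thm:regular}, \ref{thm:uniq} and~\ref{thm:exist}, the formula
$S(t)(u_0,u_1)=\xi_u(t)$ defines a semigroup of continuous maps on $\cH$ with
continuous orbits.

\section{Existence of the global attractor}\label{sec:attr}

We now assume \eqref{F1}--\eqref{F3} and allow constants to depend also on $g$
and $\beta$. A global attractor is a compact set $\mathscr A$ such that
$S(t)\mathscr A=\mathscr A$ for all $t\ge0$ and
$\sup_{z\in B}\operatorname{dist}(S(t)z,\mathscr A)\to0$ as $t\to\infty$ for
every bounded set $B$. We use the standard criterion \cite[Chapter I]{Temam}: a
semigroup of continuous maps on a Banach space has a global attractor if it has a
bounded absorbing set and is asymptotically compact. The latter means that
$S(t_n)z_n$ has a convergent subsequence whenever $z_n$ is bounded and
$t_n\to\infty$.

\subsection{The energy equality}

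\begin{lemma}\label{lem:energy}
Every weak solution on $[t_0,t_1]$ satisfies
\[
E(\xi_u(t_1))+\gamma\int_{t_0}^{t_1}\|u_t\|^2\td t=E(\xi_u(t_0)).
\]
\end{lemma}

\begin{proof}
Put $\delta=u-h$ and $\Phi(x,z)=F(h+z)-F(h)-f(h)z-\frac12Vz^2$, so that
$\partial_z\Phi(x,\delta)=\cN(u,h)$. Testing the equation for $h$ with $\delta$
gives
\[
E(\xi_u)-E(h,0)=\frac12\Bigl(\|\xi_\delta\|_{\cH}^2
+\int_{\R^3}V\delta^2\td x\Bigr)+\int_{\R^3}\Phi(x,\delta)\td x .
\]
Proposition~\ref{prop:diff}, applied on subintervals, shows that
$\cN(u,h)\in L^1(t_0,t_1;L^2)$. By \eqref{eq:lin-id} and \eqref{eq:frozen}, the
increment over $[t_0,t_1]$ of the first term on the right is
$-\int_{t_0}^{t_1}\la\gamma u_t+\cN(u,h),u_t\ra\td t$.

For the second term, note that $\delta_t=u_t\in L^2((t_0,t_1)\times\R^3)$. Hence
$\delta(\cdot,x)$ is absolutely continuous for almost every $x$, and the
one-variable chain rule gives
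\[
\bigl[\Phi(x,\delta(t,x))\bigr]_{t_0}^{t_1}
=\int_{t_0}^{t_1}\cN(u,h)\,u_t\td t .
\]
The integrand lies in $L^1((t_0,t_1)\times\R^3)$, so we may integrate in $x$.
When the two increments are added, the terms containing $\cN(u,h)$ cancel.
\end{proof}

\subsection{Dissipativity}

For $\xi=(u,v)\in\cH$ and $\alpha>0$, put $\mu=\alpha\beta$ and
\begin{align*}
\cE(\xi)&=E(\xi)+\alpha\la v,u\ra,\\
\cD(\xi)&=\Bigl(\gamma-\alpha-\frac\mu2\Bigr)\|v\|^2
+\Bigl(\alpha-\frac\mu2\Bigr)\bigl(\|\nabla u\|^2+m\|u\|^2\bigr)
+\alpha(\gamma-\mu)\la v,u\ra\\
&\quad+\alpha\int_{\R^3}\bigl(f(u)u-\beta F(u)\bigr)\td x
-(\alpha-\mu)\la g,u\ra .
\end{align*}
We have $\alpha-\mu/2\ge\alpha/2$ and
$\alpha\gamma|\la v,u\ra|\le\frac{\alpha m}4\|u\|^2
+\frac{\alpha\gamma^2}m\|v\|^2$.
We can therefore fix $\alpha$ so small that the quadratic parts of $\cE$ and
$\cD$ are squares of equivalent Hilbert norms on $\cH$. By \eqref{F2} and
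\eqref{F3}, each of $\cE$ and $\cD$ is then a sum of three terms: such a square,
the integral of a nonnegative continuous function of $u$, and a bounded linear
functional. By \eqref{eq:sobolev} and \eqref{eq:fatou}, both functionals are
coercive, bounded below, bounded on bounded sets, and sequentially weakly lower
semicontinuous.

For a weak solution,
$\frac{\mathrm d}{\mathrm dt}\la u_t,u\ra=\|u_t\|^2+\la u_{tt},u\ra$. Inserting
the equation and using Lemma~\ref{lem:energy}, we obtain
$\frac{\mathrm d}{\mathrm dt}\cE(\xi_u)+\mu\cE(\xi_u)+\cD(\xi_u)=0$. Thus, for
$s\le t$,
\begin{equation}\label{eq:ball}
\cE(\xi_u(t))=e^{-\mu(t-s)}\cE(\xi_u(s))
-\int_s^te^{-\mu(t-\tau)}\cD(\xi_u(\tau))\td\tau .
\end{equation}

\begin{lemma}\label{lem:absorb}
The semigroup $S(t)$ has a bounded absorbing set in $\cH$.
\end{lemma}

\begin{proof}
Choose $C_2>0$ with $\cD\ge-C_2$. By \eqref{eq:ball},
$\cE(S(t)z)\le e^{-\mu t}\cE(z)+C_2/\mu$. So the bounded set
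$\{\cE\le1+C_2/\mu\}$ absorbs every bounded set.
\end{proof}

\subsection{Asymptotic compactness}

\begin{prop}\label{prop:compact}
The semigroup $S(t)$ is asymptotically compact in $\cH$.
\end{prop}

\begin{proof}
Let $z_n$ be bounded and $t_n\to\infty$. Put $\xi_n(t)=S(t_n+t)z_n$ for
$-t_n\le t\le0$. These trajectories are uniformly bounded by \eqref{eq:bound}.
Apply Lemma~\ref{lem:limit} with $f_n=f$, and take a diagonal subsequence. We
obtain a bounded weak solution $u$ on $(-\infty,0]$ such that
$\xi_n(t)\rightharpoonup\xi_u(t)$ for every $t\le0$.

We use \eqref{eq:ball} for $\xi_n$ on $[-t_n,0]$. Since $\cD$ is bounded below
and weakly lower semicontinuous, Fatou's lemma gives
\[
\limsup_{n\to\infty}\cE(\xi_n(0))
=-\liminf_{n\to\infty}\int_{-t_n}^0e^{\mu\tau}\cD(\xi_n(\tau))\td\tau
\le-\int_{-\infty}^0e^{\mu\tau}\cD(\xi_u(\tau))\td\tau .
\]
Identity \eqref{eq:ball} holds for every weak solution, and in particular for
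$u$. Taking $t=0$ and $s\to-\infty$ in it shows that the last expression equals
$\cE(\xi_u(0))$.

Write $\cE(\xi)=\|\xi\|_*^2+\int F(u)\td x-\la g,u\ra$, where $\|\cdot\|_*$ is an
equivalent Hilbert norm. Along $\xi_n(0)$, the linear term converges and the
integral obeys \eqref{eq:fatou}. Therefore
$\limsup_n\|\xi_n(0)\|_*\le\|\xi_u(0)\|_*$. Together with weak convergence, this
shows that $S(t_n)z_n=\xi_n(0)$ converges to $\xi_u(0)$ strongly in $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attr}]
The semigroup was constructed in Section~\ref{sec:wp}, and each $S(t)$ is
continuous. Lemma~\ref{lem:absorb} and Proposition~\ref{prop:compact} verify the
other two hypotheses of the criterion stated at the beginning of this section.
\end{proof}

\end{document}
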